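\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{observation}[equation]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\mathrm{dist}}
\renewcommand{\epsilon}{\varepsilon}

\title{High Rate Polynomial Evaluation Codes from Pascal's Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kopparty, Kumar and Sha showed that, for every constant $m$, evaluating $m$-variate polynomials on suitable explicit sets gives codes of rate $1-\epsilon$ and constant relative distance. Their sets are combinatorial simplices (CAP codes) and intersection points of hyperplanes in general position (GAP codes).

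We prove this theorem for both families at once, with the exact distance and over every field, by one short induction. Each evaluation set is cut by a hyperplane into two smaller sets of the same kind. A polynomial either vanishes on the hyperplane, and we divide by its equation, or it does not, and we add the two bounds by Pascal's rule. No interpolation theorem, dimension count, shifting or Gr\"obner basis is needed.

We also give short, self-contained proofs of the two companion theorems: both families can be decoded up to half their distance, and GAP codes are locally testable at every rate below $1$.
\end{abstract}

\section{Introduction}

Fix a field $\F$ and a finite set $S\subseteq\F^m$. The tables of values on $S$ of the polynomials of total degree at most $d$ form a linear code. Its rate $R$ is large when $|S|$ is not much more than $\binom{d+m}{m}$. Its relative distance $\delta$ is large when every nonzero polynomial of degree at most $d$ is nonzero on a good fraction of $S$.

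For $m=1$ these are Reed-Solomon codes, and any $S$ is as good as any other. For $m\ge 2$ the traditional choice is a grid with side longer than $d$. This gives Reed-Muller codes, whose rate is at most about $1/m!$ for large $d$. Kopparty, Kumar and Sha~\cite{KKS} broke this barrier with two families of evaluation sets, one combinatorial and one geometric, and analyzed each family with its own tools. The point of this note is that the two families obey the same recursion, and that their distance can be read off from it.

\subsection{Our results}

The three theorems below are due to~\cite{KKS}; our contribution is in the proofs. The main theorem is the following.

\medskip
\noindent{\bf Theorem A (Informal):} {\em Fix $m$ and $\epsilon>0$. CAP codes and GAP codes are explicit $m$-variate polynomial evaluation codes which satisfy $R^{1/m}+\delta^{1/m}\ge1$, and which achieve $R\ge 1-\epsilon$ with $\delta=\Omega(1)$ (see Theorem~\ref{thm:main}).}
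\medskip

In both families the evaluation set has $\binom tm$ points for some $t$, and a hyperplane splits it according to the identity
\[
\binom tm=\binom{t-1}{m-1}+\binom{t-1}{m}.
\]
We show that the number of nonzeros of a polynomial of degree $d$ obeys the same identity, as a lower bound, with $t-d$ in place of $t$. The only algebra involved is that a polynomial vanishing identically on a hyperplane is divisible by its equation.

\medskip
\noindent{\bf Theorem B (Informal):} {\em Any number of errors below half the distance of a CAP or GAP code can be corrected in polynomial time (see Theorem~\ref{thm:decode}).}
\medskip

The two decoders of~\cite{KKS} are recursive, and are built from Reed-Solomon decoding and generalized minimum distance decoding. We use one algorithm for both families. It finds the coefficients of the message one at a time by a vote, and its only subroutine is Gaussian elimination.

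\medskip
\noindent{\bf Theorem C (Informal):} {\em For fixed $m\geq 2$ and rate bounded away from $1$, GAP codes of length $n$ have a local test with $O(n^{2/m})$ queries (see Theorem~\ref{thm:test}).}
\medskip

Here we keep the strategy of~\cite{KKS} and shorten it. Our gluing lemma holds for any number of hyperplanes. This removes the need to assume that the rejection probability is small, and with it the parameter bookkeeping. The soundness constant comes out as $(5/\delta)^{m-2}$.

We do not revisit the other results of~\cite{KKS}, such as the Schwartz-Zippel lemma for general shapes, the line-point test and the divisibility lemma. Our proofs do not use them.

\subsection{Other Related Work}

\paragraph{Earlier proofs of Theorem A.} There are three in~\cite{KKS}. The first uses a dimension count to reduce the distance bound to an interpolation theorem, one for each family, taken from Bl\"aser and Pandey~\cite{BP}. (The one for simplices is stated there for integer points in large characteristic.) The second handles all CAP codes by shifting the zero patterns of polynomials. The third views GAP codes as concatenated codes. It amounts to a short double count, but it relies on a symmetry among the hyperplanes that simplices lack. More recently, L\'opez, San-Jos\'e and Shalqini~\cite{LSS} obtained the distance of CAP codes, along with their generalized Hamming weights, from a Gr\"obner basis and the footprint bound.

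\paragraph{Sources of the ideas.} Building a point set one hyperplane at a time is Radon's recipe for interpolating sets~\cite{Radon}; see~\cite{GS,SdB}. The GAP sets are the interpolating sets of Chung and Yao~\cite{CY}. The extreme case $d=t-m$ of our Lemma~\ref{lem:main} is the classical argument that Radon's recipe works. Splitting a set into its parts on and off a hyperplane is known in algebraic geometry as the Horace method, and Ballico and Fontanari~\cite{BF} applied it to codes on complete intersections. Our two cases also resemble the $(u\,|\,u+v)$ proof of the distance of binary Reed-Muller codes~\cite{MS}. What we add is the observation that this induction, run at every degree, gives Theorem~A directly for both families.

The voting in our decoder is the idea of Feng and Rao~\cite{FR} and Duursma~\cite{Duursma}. Lee, Bras-Amor\'os and O'Sullivan~\cite{LBO} recast it in terms of interpolation. Geil, Matsumoto and Ruano~\cite{GMR} extended Feng-Rao decoding to a general class of codes, and Theorem~B could also be deduced from their work. We give a direct version, written with the equations of Berlekamp and Welch~\cite{BW}. The inconsistency graph behind Theorem~C comes to us from~\cite{KKS}, and goes back to Raz and Safra~\cite{RS} and Ben-Sasson and Sudan~\cite{BS}; see also Viderman~\cite{Vid}.

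\paragraph{Organization:} Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:distance} contains the whole proof of Theorem~A. Sections~\ref{sec:decode} and~\ref{sec:test} prove Theorems~B and~C, and are independent of each other.

\section{Notation and preliminaries}\label{sec:prelims}

Throughout, $\F$ is a field and $\N=\{0,1,2,\dots\}$. Polynomials are formal, and degree means total degree. For a finite set $S\subseteq\F^m$, we write $E_{m,d,S}$ for the code of all functions $S\to\F$ given by polynomials of degree at most $d$.

A \emph{flat} is an affine subspace. We identify an $m$-dimensional flat $V$ with $\F^m$ by an affine parametrization, so we can speak of polynomials on $V$ and hyperplanes of $V$. Restriction to a smaller flat does not increase degree. Let $H$ be a hyperplane with equation $L=0$. We will use that
\begin{equation}\label{eq:factor}
\text{if $f|_H$ is the zero polynomial, then $L$ divides $f$.}
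\end{equation}
This is clear in coordinates where $L=X_1$.

\section{The High Rate Codes and Their Distance}\label{sec:distance}

We first bound the number of nonzeros of a polynomial on any set with the following recursive structure, and then check that the two constructions have it.

\begin{definition}[Radon sets]\label{def:radon}
Let $t\ge m\ge0$ and let $V$ be an $m$-dimensional flat. A set $S\subseteq V$ is a \emph{$(t,m)$-Radon set} if either
\begin{itemize}
\item $m\in\{0,t\}$ and $S$ is a single point, or
\item $0<m<t$ and, for some hyperplane $H$ of $V$, the set $S\cap H$ is a $(t-1,m-1)$-Radon set in $H$, and $S\setminus H$ is a $(t-1,m)$-Radon set in $V$.
\end{itemize}
\end{definition}

By Pascal's rule, such a set has $\binom tm$ points.

\begin{lemma}\label{lem:main}
Let $S$ be a $(t,m)$-Radon set and let $0\le d\le t-m$. Every nonzero polynomial $f$ of degree at most $d$ is nonzero on at least $\binom{t-d}{m}$ points of $S$.
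\end{lemma}

\begin{proof}
We use induction on $t$. If $m=0$ or $d=0$, then $f$ is a nonzero constant and the claim is clear. Otherwise $0<m<t$. Let $H=\{L=0\}$ be the hyperplane from the definition.

If $f|_H=0$, then $f=Lg$ with $g\neq0$ of degree at most $d-1$. By induction $g$, and hence $f$, is nonzero on at least $\binom{(t-1)-(d-1)}{m}=\binom{t-d}{m}$ points of $S\setminus H$.

If $f|_H\ne0$, then by induction $f$ is nonzero on at least $\binom{t-1-d}{m-1}$ points of $S\cap H$, and on at least $\binom{t-1-d}{m}$ points of $S\setminus H$. (When $d=t-m$ the second number is $0$, and there is nothing to prove.) These add up to $\binom{t-d}{m}$.
\end{proof}

The bound is attained for $m\geq 1$. Indeed, remove hyperplanes from $S$ as in the definition, $d$ times in a row. The product of their equations is nonzero exactly on the $(t-d,m)$-Radon set that remains.

\subsection{Hyperplanes in General Position}

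Let $t\ge m\ge 1$. Hyperplanes $H_1,\dots,H_t$ of $\F^m$ are in \emph{general position} if any $m$ of them meet in exactly one point and no $m+1$ of them meet. Their \emph{GAP set} $S$ consists of these intersection points, and $E_{m,d,S}$ is a \emph{GAP code}. If $m\ge2$, the other $t-1$ hyperplanes cut out hyperplanes in general position on each $H_i$, with GAP set $S\cap H_i$.

There is an explicit example whenever $|\F|\ge t$. Identify $\F^m$ with the monic univariate polynomials of degree $m$, pick distinct $\alpha_1,\dots,\alpha_t\in\F$, and let $H_i$ consist of the polynomials with root $\alpha_i$.

\begin{observation}\label{obs:gap}
The GAP set of $t$ hyperplanes in $\F^m$ is a $(t,m)$-Radon set.
\end{observation}
\begin{proof}
If $t=m$ it is a single point. Otherwise take $H=H_t$ and use induction on $t$. The points on $H$ form the GAP set of $t-1$ hyperplanes in $H$ (a single point if $m=1$). The points off $H$ form the GAP set of $H_1,\dots,H_{t-1}$.
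\end{proof}

\subsection{Simplices}

Let $\ell\ge1$. For each coordinate $i$, fix a list $a_{i,0},\dots,a_{i,\ell-1}$ of distinct elements of $\F$. The \emph{simplex of side $\ell$} is
\[
S=\{(a_{1,x_1},\dots,a_{m,x_m}) : x\in\N^m,\ x_1+\dots+x_m<\ell\},
\]
and $E_{m,d,S}$ is a \emph{CAP code}. (In~\cite{KKS} all $m$ lists are the same.)

\begin{observation}\label{obs:cap}
A simplex of side $\ell$ in $\F^m$ is an $(\ell+m-1,m)$-Radon set.
\end{observation}
\begin{proof}
If $m=0$ or $\ell=1$ it is a single point. Otherwise take $H=\{X_m=a_{m,0}\}$ and use induction on $\ell+m$. The points on $H$ have $x_m=0$ and form a simplex of side $\ell$ in $H$. The points off $H$ have $x_m\ge1$ and form a simplex of side $\ell-1$ in $\F^m$, whose last list starts at $a_{m,1}$.
\end{proof}

\subsection{Rate and Distance}

\begin{theorem}\label{thm:main}
Let $m\ge1$, $d,k\ge0$ and $t=m+d+k$. Let $S\subseteq\F^m$ be the GAP set of $t$ hyperplanes in general position, or a simplex of side $\ell=d+k+1$. Then $E_{m,d,S}$ has length $\binom tm$, dimension $\binom{d+m}{m}$ and distance
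\[
\binom{t-d}{m}=\binom{\ell-d+m-1}{m}.
\]
Its rate and relative distance satisfy $R^{1/m}+\delta^{1/m}\ge1$. Moreover, if $\epsilon>0$ and $k+1=\lceil\epsilon d\rceil$, then
\[
R\ge\Big(\frac1{1+\epsilon}\Big)^m\qquad\text{and}\qquad\delta\ge\Big(\frac{\epsilon}{1+\epsilon}\Big)^m .
\]
\end{theorem}

\begin{proof}
By the two observations, $S$ is a $(t,m)$-Radon set. Lemma~\ref{lem:main} and the example after it give the distance. The lemma also shows that evaluation is injective, which gives the dimension. Hence
\begin{equation}\label{eq:params}
R=\prod_{i=1}^m\frac{d+i}{d+k+i},\qquad \delta=\prod_{i=1}^m\frac{k+i}{d+k+i}.
\end{equation}
In each product the first factor is the smallest, so $R^{1/m}\ge\frac{d+1}{d+k+1}$ and $\delta^{1/m}\ge\frac{k+1}{d+k+1}$. These two fractions add up to at least $1$. If $k\le\epsilon d\le k+1$, they are at least $\frac1{1+\epsilon}$ and $\frac\epsilon{1+\epsilon}$ respectively.
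\end{proof}

Taking $\epsilon/m$ in place of $\epsilon$ gives rate at least $1-\epsilon$ and relative distance at least $(\epsilon/(m+\epsilon))^m$, for every $d\geq 1$. This proves Theorem~A.

\section{Unique Decoding of CAP and GAP Codes}\label{sec:decode}

Let $S,d,k$ be as in Theorem~\ref{thm:main}, and let $n=|S|$. The distance $N=\binom{k+m}{m}$ is also the number of monomials of degree at most $k$. Each of these monomials will cast a vote.

\begin{theorem}\label{thm:decode}
There is a deterministic algorithm which recovers a polynomial $f$ of degree at most $d$ from its values on $S$, given with $w$ errors and $s$ erasures, whenever $2w+s<N$. It uses $\mathrm{poly}(n,m)$ field operations.
\end{theorem}

We use a single property of $S$, the case of degree $t-m$ in Lemma~\ref{lem:main}:
\begin{equation}\label{eq:hit}
\text{no nonzero polynomial of degree at most $d+k$ vanishes on all of $S$.}
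\end{equation}

\subsection{Voting for one coefficient}

Order the monomials by degree, breaking ties lexicographically. This order is preserved by multiplication. Let $r$ be the received word, and let $\mu$ be a monomial of degree at most $d$. For each monomial $\nu$ of degree at most $k$, look for polynomials
\[
A=\nu+(\text{smaller terms}),\qquad Q=c\,\mu\nu+(\text{smaller terms})
\]
such that $A(x)\,r(x)=Q(x)$ at every unerased $x\in S$. This is a linear system in $c$ and the other unknown coefficients. Let $B_\nu\subseteq\F$ be the set of values of $c$ that occur in its solutions. Then $B_\nu$ is empty, a single element, or all of $\F$.

\begin{lemma}\label{lem:vote}
Suppose $f=c^*\mu+(\text{smaller terms})$, where $c^*$ may be zero. Then $c^*$ lies in at least $N-w$ of the sets $B_\nu$, and each $c\ne c^*$ lies in at most $w+s$ of them.
\end{lemma}

\begin{proof}
The polynomials of degree at most $k$ that vanish at the $w$ errors form a space of dimension at least $N-w$. So they have at least $N-w$ different leading monomials $\nu$. For each such $\nu$, take a monic $A$ in this space with leading monomial $\nu$, and take $Q=Af$. This shows that $c^*\in B_\nu$.

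Now fix $c\ne c^*$. For each $\nu$ with $c\in B_\nu$, take a corresponding solution and form $Q-Af$. It has leading monomial $\mu\nu$, and it vanishes wherever $r$ agrees with $f$. These polynomials have different leading monomials, so they are linearly independent. They have degree at most $d+k$, so by~\eqref{eq:hit} they remain independent as functions on $S$. As they are all supported on the same $w+s$ points, there are at most $w+s$ of them.
\end{proof}

\subsection{The decoding algorithm}

Go through the monomials $\mu$ of degree at most $d$ from largest to smallest, and do the following for each.
\begin{enumerate}
\item Compute all the sets $B_\nu$ by Gaussian elimination.
\item Among those with a single element, find the most frequent element $c$.
\item Output $c$ as the coefficient of $\mu$, and replace $r$ by $r-c\mu$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:decode}]
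Suppose the coefficients of the monomials larger than $\mu$ have been found correctly and subtracted. This does not change the errors or erasures, so Lemma~\ref{lem:vote} applies to what remains of $f$. Since $N-w>w+s$, the true coefficient lies in more sets $B_\nu$ than any other element does. The sets equal to $\emptyset$ or $\F$ count equally for all elements, so Step~2 finds the true coefficient.

There are $n$ monomials of degree at most $d+k$. So the algorithm solves at most $n^2$ linear systems, each with at most $n$ equations and $2n$ unknowns.
\end{proof}

\section{Local testability of GAP codes}\label{sec:test}

Let $m\ge2$, and let $C=E_{m,d,S}$ be the GAP code of $H_1,\dots,H_t$, with $t\geq m+d$ and relative distance $\delta$. For a word $f:S\to\F$ and an intersection $W$ of some of the hyperplanes, let $\dist_W(f)$ be the relative Hamming distance, on $S\cap W$, from $f$ to a nearest polynomial on $W$ of degree at most $d$. We write $\dist(f)$ when $W=\F^m$.

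\begin{definition}[The plane-point test]
Intersect $m-2$ distinct random hyperplanes among the $H_i$ to get a plane $P$. Read $f$ on $S\cap P$ and find a nearest polynomial of degree at most $d$. Reject if it differs from $f$ at a random point of $S\cap P$.
\end{definition}

The test accepts every codeword, and it rejects $f$ with probability $p(f)=\E_P[\dist_P(f)]$. It makes $\binom{t-m+2}{2}\le m^2n^{2/m}$ queries, where $n=\binom tm\ge(t/m)^m$.

\begin{theorem}\label{thm:test}
Every $f:S\to\F$ satisfies $\dist(f)\le(5/\delta)^{m-2}\,p(f)$.
\end{theorem}

If $C$ has rate at most $R<1$, then $\delta\ge(1-R^{1/m})^m$ by Theorem~\ref{thm:main}. So the constant is bounded in terms of $m$ and $R$ alone, as Theorem~C requires.

We will apply~\eqref{eq:factor} repeatedly, in the following form. A polynomial that restricts to zero on several distinct hyperplanes is divisible by the product of their equations. In particular, a nonzero polynomial of degree at most $d$ restricts to zero on at most $d$ hyperplanes.

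\subsection{Gluing}

Call polynomials $g_i$ on $H_i$ and $g_j$ on $H_j$ \emph{consistent} if they restrict to the same polynomial on $H_i\cap H_j$.

\begin{lemma}\label{lem:glue}
Let $I\subseteq\{1,\dots,t\}$, and let $g_i$, for $i\in I$, be pairwise consistent polynomials on $H_i$ of degree at most $d$. Then some polynomial $h$ on $\F^m$ of degree at most $d$ has $h|_{H_i}=g_i$ for all $i\in I$.
\end{lemma}

\begin{proof}
Let $L_i=0$ be the equation of $H_i$. Start with $h=0$ and add the indices one at a time. Suppose $h$ works for $J\subset I$, and let $j\in I\setminus J$. Then $g_j-h|_{H_j}$ restricts to zero on the distinct hyperplanes $H_i\cap H_j$ of $H_j$, for $i\in J$. So it equals $q\prod_{i\in J}L_i|_{H_j}$, where $q=0$ or $\deg q\le d-|J|$. Extend $q$ to $\F^m$ without raising its degree. Then $h+q\prod_{i\in J}L_i$ works for $J\cup\{j\}$.
\end{proof}

\subsection{Soundness of the test}

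\begin{lemma}\label{lem:step}
If $m\ge3$, then $\dist(f)\le(5/\delta)\,\eta$, where $\eta=\E_i[\dist_{H_i}(f)]$.
\end{lemma}

\begin{proof}
Let $g_i$ be a polynomial on $H_i$ of degree at most $d$ that is nearest to $f$. Form a graph on $\{1,\dots,t\}$ by joining $i$ and $j$ when $g_i$ and $g_j$ are inconsistent. Call a vertex \emph{heavy} if its degree is at least $(t-d)/2$, and \emph{light} otherwise.

\medskip\noindent{\bf Every edge has a heavy endpoint.} Let $ij$ be an edge. Then $g_i-g_j$ is a nonzero polynomial on $H_i\cap H_j$, a flat of dimension $m-2\ge1$. It restricts to zero on at most $d$ of the $t-2$ distinct hyperplanes $H_i\cap H_j\cap H_l$ of this flat. For each remaining $l$, the polynomial $g_l$ is inconsistent with $g_i$ or with $g_j$. Counting also the edge $ij$ at both ends, the degrees of $i$ and $j$ add up to at least $t-d$.

\medskip\noindent{\bf Few vertices are heavy.} The GAP code on $H_i\cap H_j$ has the same $k=t-m-d$ as $C$. So its relative distance $\delta'$ is the product of the first $m-2$ factors of $\delta$ in~\eqref{eq:params}. The last factor of $\delta$ is $(t-d)/t$, and therefore $\delta\le\delta'(t-d)/t$.

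Pick distinct $i,j$ at random, and then a random $x\in S\cap H_i\cap H_j$. By symmetry $x$ is uniform in $S\cap H_i$ given $i$, and likewise for $j$. Comparing both values with $f(x)$ gives $\Pr[g_i(x)\ne g_j(x)]\le2\eta$. For a fixed edge $ij$, this probability is at least $\delta'$. Hence the degrees in the graph add up to at most $2\eta t^2/\delta'$, and the fraction of heavy vertices is at most
\[
\frac1t\cdot\frac{2\eta t^2}{\delta'}\cdot\frac{2}{t-d}\le\frac{4\eta}{\delta}.
\]

\medskip\noindent{\bf A nearby codeword.} No two light vertices are adjacent, so Lemma~\ref{lem:glue} gives a polynomial $h$ of degree at most $d$ with $h|_{H_i}=g_i$ for every light $i$. A random point of $S\cap H_i$, for a random $i$, is uniform in $S$. At such a point, $f\ne h$ only if $i$ is heavy or $f\neq g_i$. Thus $\dist(f)\le4\eta/\delta+\eta\le5\eta/\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
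We use induction on $m$. For $m=2$ we have $p(f)=\dist(f)$. For $m\ge3$, let $p_i$ be the rejection probability of the test run inside $H_i$, so that $\E_i[p_i]=p(f)$. By~\eqref{eq:params}, the GAP code on $H_i$ has relative distance at least $\delta$. So by induction $\dist_{H_i}(f)\le(5/\delta)^{m-3}p_i$. Averaging over $i$ and applying Lemma~\ref{lem:step} completes the proof.
\end{proof}

\end{document}
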